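\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assm}[thm]{Assumptions}
\newtheorem{facts}[thm]{Facts}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}{Question}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aun}{\underline{A}}
\newcommand{\Bun}{\underline{B}}
\newcommand{\Cun}{\underline{C}}
\newcommand{\Mun}{\underline{M}}
\newcommand{\Nun}{\underline{N}}
\newcommand{\rs}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\am}{\vartriangleleft}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Ext}{Ext}

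\title{Abstract classes with few models are smooth exactly when the weak diamond holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $(\K,\leq)$ be a class of structures with a notion of strong submodel, in which short chains have upper bounds but need not have least ones. With enough amalgamation, the J\'onsson--Fra\"iss\'e construction still produces a rich model of power $\lambda=\lambda^{<\lambda}$. What is lost is the back-and-forth proof of uniqueness, which can stall at a chain with two incompatible bounds. Call a model \emph{smooth} if only nonstationarily many of its initial chains are of this kind.

Baldwin and Shelah \cite{BS} treated this difficulty using principles that combine $\Box$ and $\Diamond$. They showed that a strategy for reaching such a chain yields $2^\lambda$ mutually non-embeddable models (their Theorem 4.1). They also showed that a class with fewer than $2^\lambda$ models of power $\lambda$ has a unique \emph{chain homogeneous-universal} model, which is smooth (their Theorem 5.22 and Corollary 5.24). Their first question was whether these results can be obtained in ZFC.

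We find the exact set theoretic strength of the passage from few models to smoothness. The generic models in the following statement (Corollary~\ref{equiv}) are the homogeneous-universal models when $\K$ has amalgamation and joint embedding, and are the natural substitute otherwise.

\begin{mainthm}
For an uncountable cardinal $\lambda=\lambda^{<\lambda}$ the following are equivalent.
\begin{enumerate}
\item The weak diamond holds on every stationary subset of $\lambda$.
\item Every class satisfying Assumptions~\ref{assume} either has $2^\lambda$ mutually non-embeddable models of power $\lambda$, or has generic models, all of which are smooth.
\end{enumerate}
\end{mainthm}

Given joint embedding, the second alternative yields a unique chain homogeneous-universal model. So the Baldwin--Shelah dichotomy follows from the weak diamond, with no square, non-reflection or approachability hypothesis. If $\lambda=\mu^+=2^\mu$, only chains of length $\cf\mu$ call for any set theory beyond ZFC (Theorem~\ref{zfc}). On the other hand, their question has a negative answer even under GCH. Their many-models theorem can fail at $\aleph_2$ (Remark~\ref{sharp}), and their uniqueness theorem can fail at $\aleph_1$ (Theorem~\ref{ext}). The counterexample of Grossberg announced in \cite[\S6]{BS} has $2^{<\lambda}=2^\lambda$, so it does not bear on the case $\lambda=\lambda^{<\lambda}$.

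The uniqueness proof in \cite{BS} quotes Shelah's theorem \cite{Sh129} that in $L$ a model of regular power $\lambda$, not weakly compact, is $L_{\infty,\lambda}$-equivalent to either $1$ or $2^\lambda$ models of that power. That theorem is false at weakly compact cardinals \cite{Sh133}. Ours applies to them, so it gives new cases even in $L$. The use of the weak diamond on a binary tree of incompatible extensions is due to Shelah \cite{Sh88}; general versions for categorical classes are in \cite[\S3]{Sh638} and \cite[\S5]{SVy}. Weak amalgamation and generic models come from Ivanov \cite{Iv} and Kechris and Rosendal \cite{KR}. Kubi\'s \cite[\S8.3]{Ku} discusses their uncountable theory when short chains have colimits.

Two ideas are added here. The first is to keep only those bad initial chains that can be reached along a club of good ones whose initial segments have already been enumerated. This \emph{first layer} is stationary whenever the bad set is, and it is common to all generic models of a class with joint embedding. It takes over the work of the square sequence. The second is that every failure of the weak diamond can be made linear, and then gives a categorical class.

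Section~\ref{setting} fixes the framework, and Section~\ref{generic} develops generic models. Section~\ref{phi} states the combinatorial facts. We construct many models in Section~\ref{many} and draw the consequences for classes with few models in Section~\ref{few}. Section~\ref{counter} contains the counterexamples, and Section~\ref{concl} some open problems. Two combinatorial lemmas are proved in Section~\ref{appendix}.

\section{The Setting}\label{setting}

Throughout, $\lambda$ is uncountable and $\lambda^{<\lambda}=\lambda$; in particular $\lambda$ is regular. \emph{Small} means of cardinality less than $\lambda$. The words model, submodel, extension and embedding refer to $\K$ and $\leq$.

\begin{assm}\label{assume}
$\K$ is a class of structures in a small vocabulary, and $\leq$ is a partial order on $\K$. Both are invariant under isomorphism, and the following hold.
\begin{enumerate}
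\item If $A\leq B$ then $A$ is a substructure of $B$. If $A\subseteq A'$, $A\leq B$ and $A'\leq B$, then $A\leq A'$ (coherence).
\item There is a small model, and every small model has a proper small extension.
\item Every small subset of a model lies in a small submodel.
\item The union of a $\leq$-increasing $\lambda$-sequence of small models is a model extending each of them.
\item Every $\leq$-increasing sequence of fewer than $\lambda$ small models has a small common extension.
\end{enumerate}
\end{assm}

These are the model theoretic hypotheses on $\K$ in \cite[\S5]{BS}, apart from joint embedding and the number of models. We use (i) and (iii) without comment. We say that $\K$ has \emph{many models} if it has $2^\lambda$ models of power $\lambda$, none of which embeds in another. Amalgamation and joint embedding, unless qualified, refer to small models.

\begin{defn}
A \emph{chain} $\Aun$ is a $\leq$-increasing sequence of small models of nonzero length less than $\lambda$. A single model counts as a chain. A \emph{bound} of $\Aun$ is a small common extension of its members. An \emph{embedding} of $\Aun$ is a map on $\bigcup\Aun$ which is an embedding on each member. Two chains are \emph{equivalent} if each member of either is a submodel of a member of the other.

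Two small models containing $\Aun$ can be \emph{amalgamated over} $\Aun$ if they have embeddings into one small model that agree on $\bigcup\Aun$. The chain is an \emph{amalgamation base} if any two of its bounds can be amalgamated over it. This property is invariant under isomorphism and equivalence.
\end{defn}

\begin{defn}
A \emph{resolution} of a model $M$ of power $\lambda$ is a $\leq$-increasing sequence $\Mun=\langle M_i:i<\lambda\rangle$ of small submodels with union $M$. It need not be continuous. Put
\[
S(\Mun)=\{\delta<\lambda:\delta\text{ is a limit and }\Mun\rs\delta\text{ is not an amalgamation base}\}.
\]
We call $M$ \emph{smooth} if $S(\Mun)$ is nonstationary.
\end{defn}

Every model of power $\lambda$ has a resolution. Any two resolutions have equivalent initial segments on a club, so smoothness depends only on $M$.

\section{Generic Models}\label{generic}

\begin{defn}
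\begin{enumerate}
\item Write $\Aun\am B$ if $B$ is a bound of $\Aun$ and any two small extensions of $B$ can be amalgamated over $\Aun$. The class has \emph{weak amalgamation} if for every small $A$ there is $B$ with $A\am B$.
\item Let $A\leq B\leq M$ with $A,B$ small. We say $B$ \emph{absorbs over} $A$ in $M$ if every small extension of $B$ embeds in $M$ over $A$. A model $M$ of power $\lambda$ is \emph{generic} if for every small $A\leq M$ some $B$ absorbs over $A$ in $M$.
\end{enumerate}
\end{defn}

The relation $\Aun\am B$ persists when $B$ is enlarged. If $B$ absorbs over $A$, then $A\am B$.

\begin{lemm}\label{extend}
Let $N$ be generic and let $f$ embed the chain $\Aun$ in $N$.
\begin{enumerate}
\item If $\Aun\am B$ and $f$ extends to an embedding of $B$ in $N$, then $f$ extends to an embedding in $N$ of any small $C\geq B$.
\item If $\Aun$ is an amalgamation base, then $f$ extends to an embedding in $N$ of any bound $C$ of $\Aun$.
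\item If $\K$ has joint embedding, every small model embeds in $N$.
\end{enumerate}
\end{lemm}

\begin{proof}
In (i) and (ii) we may assume that $f$ is the identity. In (i) we may also assume $B\leq N$; in (ii) let $B\leq N$ be any bound of $\Aun$. Let $B'$ absorb over $B$. In both cases $C$ and $B'$ can be amalgamated over $\Aun$. So $C$ embeds over $\Aun$ in a small $D\geq B'$, and $D$ embeds in $N$ over $B$. For (iii), embed the given model in a small extension of an absorbing submodel.
\end{proof}

A model of power $\lambda$ is \emph{homogeneous-universal} if it embeds every small model, and every embedding of a small model into it extends to any small extension. Such a model is generic. By Lemma~\ref{extend}, the converse holds when $\K$ has amalgamation and joint embedding.

\begin{defn}
Let $M,N$ be generic and let $\Aun$ be a chain of submodels of $M$. An embedding of $\Aun$ in $N$ is a \emph{good map} from $M$ to $N$ if it extends to an embedding in $N$ of some $B\leq M$ with $\Aun\am B$.
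\end{defn}

\begin{lemm}\label{good}
\begin{enumerate}
\item The inverse of a good map is good.
\item A good map on $\Aun$ extends to a good map on any bound $A'\leq M$ of $\Aun$. Hence it extends to a good map on a small submodel whose range contains any given small subset of $N$.
\item If $\Aun$ is an amalgamation base, every embedding of $\Aun$ in $N$ is good.
\item If $\K$ has joint embedding, there is a good map from $M$ to $N$.
\end{enumerate}
\end{lemm}

\begin{proof}
For (i), invert the witnessing embedding. For (ii), let $B$ witness that $f$ is good, and choose a small $B'\leq M$ with $B\leq B'$ and $A'\am B'$. Lemma~\ref{extend}(i) extends $f$ to $B'$, and the restriction of this extension to $A'$ is good. The second sentence of (ii) follows by applying the first to $f^{-1}$. Parts (iii) and (iv) follow from Lemma~\ref{extend}(ii) and (iii).
\end{proof}

The next lemma shows that under weak amalgamation every small model extends to a generic one. It also supplies the tree used in Section~\ref{many}.

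\begin{lemm}\label{tree}
Assume weak amalgamation, and let $B$ be a model whose universe is a bounded subset of $\lambda$. There are models $N_t\geq B$, for $t\in 2^{<\lambda}$ of successor length, whose universes are bounded subsets of $\lambda$ and which have the following properties. For $s\in2^i$ with $0<i<\lambda$, write $\Nun^s=\langle N_{s\rs(j+1)}:j<i\rangle$.
\begin{enumerate}
\item $\Nun^s\am N_{s\cat\ell}$ for $\ell<2$, and $N_{s\cat\ell}$ properly extends each member of $\Nun^s$.
\item If $\Nun^s$ is not an amalgamation base, then $N_{s\cat0}$ and $N_{s\cat1}$ cannot be amalgamated over it.
\item For each $\eta\in2^\lambda$, the model $N_\eta=\bigcup_{i<\lambda}N_{\eta\rs(i+1)}$ is generic.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $\lambda^{<\lambda}=\lambda$, we can list as $\langle(A_i,B_i,C_i):i<\lambda\rangle$ all triples of models with $A_i\am B_i\leq C_i$ whose universes are bounded subsets of $\lambda$, each triple occurring $\lambda$ times.

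Given $s\in2^i$, choose bounds $X_0,X_1$ of $\Nun^s$, which cannot be amalgamated over it if such bounds exist. For $i=0$ take $X_0=X_1=B$. Let $N_{s\cat\ell}$ be a proper extension of $X_\ell$ with $X_\ell\am N_{s\cat\ell}$. If $B_i\leq X_\ell$, we also require that $C_i$ embed in $N_{s\cat\ell}$ over $A_i$; this is possible because $A_i\am B_i$. We can keep all universes bounded in $\lambda$. Now (i) and (ii) hold.

For (iii), put $A'=N_{\eta\rs(j+1)}$ and $B'=N_{\eta\rs(j+2)}$, so that $A'\am B'$. Any small extension of $B'$ is isomorphic over $B'$ to a model $C$ such that $(A',B',C)$ is listed at some stage beyond $j+1$. So $B'$ absorbs over $A'$. Every small submodel of $N_\eta$ is a submodel of such an $A'$.
\end{proof}

\section{$\Phi$}\label{phi}

\begin{defn}[Devlin and Shelah \cite{DS}]
For $S\subseteq\lambda$, the \emph{weak diamond} $\Phi(S)$ says: for every $F:2^{<\lambda}\to2$ there is $g\in2^\lambda$ such that for every $x\in2^\lambda$ the set $\{\delta\in S:F(x\rs\delta)=g(\delta)\}$ is stationary.
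\end{defn}

By means of a pairing function, $x$ may be replaced by a triple $(\eta,\nu,f)$ with $\eta,\nu\in2^\lambda$ and $f\subseteq\lambda\times\lambda$, and $x\rs\delta$ by $(\eta\rs\delta,\nu\rs\delta,f\cap\delta^2)$. The principle $\Diamond(S)$ implies $\Phi(S)$. So $\Phi$ holds on every stationary subset of $\lambda$ in $L$, and also after adding $\lambda^+$ Cohen subsets of $\lambda$.

\begin{facts}\label{facts}
\begin{enumerate}
\item CH implies $\Phi(\omega_1)$ \cite{DS}.
\item If $\lambda=\mu^+=2^\mu$, then $\Diamond(S)$ holds for every stationary $S\subseteq\{\delta<\lambda:\cf\delta\neq\cf\mu\}$ \cite{Sh922}.
\end{enumerate}
\end{facts}

Fix a list $\langle b_\xi:\xi<\lambda\rangle$ of all bounded subsets of $\lambda$.

\begin{defn}
Let $S\subseteq\lambda$ consist of limit ordinals. Its \emph{first layer} $S^\circ$ is the set of $\delta\in S$ for which there is a club $c\subseteq\delta$ such that $c\cap S=\emptyset$ and $c\cap\beta\in\{b_\xi:\xi<\delta\}$ for all $\beta<\delta$.
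\end{defn}

This refines the set of points of $S$ at which $S$ does not reflect, familiar from Solovay's splitting theorem \cite{So}. The condition on initial segments is modelled on Shelah's approachability. But we put no restriction on the order type of $c$, and for that reason the next lemma needs no extra hypothesis.

Let $E\subseteq\lambda$ be a club. An increasing sequence of successor ordinals $\gamma_i<\lambda$ is \emph{fast for} $E$ if for each $i$:
\begin{itemize}
\item some point of $E$ lies above all earlier terms and below $\gamma_i$;
\item every initial segment of the closure of $\{\gamma_j:j<i\}$, including the whole, is $b_\xi$ for some $\xi<\gamma_i$.
\end{itemize}
A fast sequence of length less than $\lambda$ can be continued by any sufficiently large successor ordinal.

\begin{lemm}\label{layer}
Let $S\subseteq\lambda$ consist of limit ordinals.
\begin{enumerate}
\item Let $\delta$ be the supremum of a sequence of limit length less than $\lambda$ which is fast for $E$. Then $\delta\in E$. If $\delta\in S$ and no smaller limit point of the sequence is in $S$, then $\delta\in S^\circ$.
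\item If $S$ is stationary, so is $S^\circ$.
\end{enumerate}
\end{lemm}

\begin{proof}
In (i), $\delta$ is a limit of points of $E$, and the closure of the sequence in $\delta$ serves as $c$. For (ii), given a club $E$, take a sequence of length $\lambda$ which is fast for $E$. Its limit points form a club. The least of them that lies in $S$ belongs to $E\cap S^\circ$.
\end{proof}

The next two lemmas are proved in Section~\ref{appendix}.

\begin{lemm}\label{split}
If $\Phi(S^\circ)$ holds, then $S^\circ$ has $\lambda$ pairwise disjoint subsets on each of which $\Phi$ holds.
\end{lemm}

\begin{lemm}\label{linear}
Let $S\subseteq\lambda$ consist of limit ordinals, and suppose $\Phi(S)$ fails. Then there are an $\F_2$-vector space $W$ of cardinality $\lambda$ and linear maps $L_\delta:W^\delta\to\F_2$, for $\delta\in S$, such that:
\begin{enumerate}
\item $L_\delta$ vanishes on sequences whose support is bounded in $\delta$;
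\item for every $g:S\to\F_2$ there is $y\in W^\lambda$ with $L_\delta(y\rs\delta)=g(\delta)$ for all $\delta\in S$.
\end{enumerate}
\end{lemm}

\section{The weak diamond constructs many models}\label{many}

A square sequence is used in \cite{BS} to make chosen limit stages of a construction bad. We show instead that the first layer of one generic model is bad in the others automatically.

\begin{lemm}\label{transfer}
Let $M,N$ be generic, with resolutions $\Mun,\Nun$, and let $f_*$ be a good map from $M$ to $N$. Put $S=S(\Mun)$.
\begin{enumerate}
\item If $M$ is smooth, $f_*$ extends to an isomorphism of $M$ onto $N$.
\item There is a club $E$ such that for each $\delta\in E\cap S^\circ$ the chain $\Mun\rs\delta$ is isomorphic to a chain equivalent to $\Nun\rs\delta$. In particular $E\cap S^\circ\subseteq S(\Nun)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Well-order the partial maps from $M$ to $N$. For any $c\subseteq\lambda\setminus S$ we define the \emph{run along} $c$. It consists of increasing ordinals $\gamma_i\in c$ and increasing good maps $f_i$ with domain $M_{\gamma_i}$.

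At stage $i$ put $\sigma_i=\sup_{j<i}\gamma_j$ and $g_i=f_*\cup\bigcup_{j<i}f_j$. If $i$ is a limit and $\sigma_i\notin c$, stop. Otherwise $g_i$ is good. This is clear unless $i$ is a limit. In that case $\sigma_i\notin S$, so $\Mun\rs\sigma_i$ is an amalgamation base and Lemma~\ref{good}(iii) applies. Using Lemma~\ref{good}(ii), proceed as follows.
\begin{itemize}
\item Let $g_i'$ be the first good map extending $g_i$ whose domain is a small submodel and whose range contains $N_{\sigma_i}$.
\item Let $\gamma_i$ be the least $\gamma\in c$ with $\gamma>\sigma_i$ and $\dom g_i'\subseteq M_\gamma$. If there is none, stop.
\item Let $f_i$ be the first good extension of $g_i'$ with domain $M_{\gamma_i}$.
\end{itemize}

If $c$ is a club in $\lambda$ disjoint from $S$, the run lasts $\lambda$ stages and $\bigcup_i f_i$ is an isomorphism onto $N$. This proves (i).

For (ii), the essential point is that runs are local. If the run along $c$ defines $g_i'$, then the run along $c\cap(\sigma_i+1)$ has the same stages before $i$ and defines the same $g_i'$. A run along a bounded set has fewer than $\lambda$ stages. So for each $\xi$ with $b_\xi\cap S=\emptyset$ we can choose $h(\xi)<\lambda$ such that every $g_i'$ in the run along $b_\xi$ has domain inside $M_{h(\xi)}$ and range inside $N_{h(\xi)}$. Put $h(\xi)=0$ for other $\xi$. Let $E$ be the club of limit ordinals closed under $h$.

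Let $\delta\in E\cap S^\circ$, with witness $c$, and consider a stage $i$ of the run along $c$ with $\sigma_i<\delta$. Since $c$ is closed in $\delta$, the map $g_i'$ is defined. Now $c\cap(\sigma_i+1)=b_\xi$ for some $\xi<\delta$. By locality, $g_i'$ has domain inside $M_{h(\xi)}$ and range inside $N_{h(\xi)}$, where $h(\xi)<\delta$. Since $c$ is unbounded in $\delta$, the ordinal $\gamma_i$ exists.

So the run continues until a limit stage $i$ with $\sigma_i=\delta$. For $j<i$, the range of $f_j$ contains $N_{\sigma_j}$. It is contained in the range of $g'_{j+1}$, hence in some $N_\beta$ with $\beta<\delta$. By coherence, $\bigcup_{j<i}f_j$ carries $\Mun\rs\delta$ to a chain equivalent to $\Nun\rs\delta$.
\end{proof}

\begin{thm}\label{main}
$\K$ has many models in each of the following cases.
\begin{enumerate}
\item Weak amalgamation holds, and some generic model has a resolution $\Mun$ such that $\Phi(S(\Mun)^\circ)$ holds.
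\item Weak amalgamation fails.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $M$ be the generic model and put $T=S(\Mun)^\circ$. Choose small $A\am B\leq M$. We may assume that the universe of $B$ is a bounded subset of $\lambda$. Build the tree of Lemma~\ref{tree} above $B$. For each $\eta\in2^\lambda$, the identity on $A$ is a good map from $M$ to $N_\eta$. By Lemma~\ref{transfer}(ii) there is a club $E_\eta$ such that $\Nun^{\eta\rs\delta}$ is not an amalgamation base for any $\delta\in E_\eta\cap T$.

For $s,t\in2^\delta$ and $h\subseteq\delta^2$, put $F(s,t,h)=1$ if $h$ is a map from $\bigcup\Nun^s$ into $\bigcup\Nun^t$ that extends to an embedding of $N_{s\cat0}$ in some small extension of $N_{t\cat0}$. Otherwise put $F(s,t,h)=0$.

By Lemma~\ref{split}, choose disjoint sets $T_{\alpha,\ell}\subseteq T$, for $\alpha<\lambda$ and $\ell<2$, on each of which $\Phi$ holds. Let $g_{\alpha,\ell}$ witness $\Phi(T_{\alpha,\ell})$ for $F$. For $y\in2^\lambda$, let $\eta_y$ agree with $g_{\alpha,y(\alpha)}$ on $T_{\alpha,y(\alpha)}$ for each $\alpha$, and be $0$ elsewhere.

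Suppose $y\neq z$ and $f$ embeds $N_\eta$ in $N_\nu$, where $\eta=\eta_y$ and $\nu=\eta_z$. Choose $\alpha$ with $y(\alpha)\neq z(\alpha)$. For all $\delta$ in some club contained in $E_\eta$,
\[
N_\eta\cap\delta=\bigcup\Nun^{\eta\rs\delta},\qquad
N_\nu\cap\delta=\bigcup\Nun^{\nu\rs\delta},\qquad
f[N_\eta\cap\delta]\subseteq\delta .
\]
Choose such a $\delta\in T_{\alpha,y(\alpha)}$ with $F(s,t,h)=g_{\alpha,y(\alpha)}(\delta)$, where $s=\eta\rs\delta$, $t=\nu\rs\delta$ and $h=f\cap\delta^2$. Then $F(s,t,h)=\eta(\delta)$ and $\nu(\delta)=0$. The latter gives $N_{t\cat0}\leq N_\nu$. So $f$ embeds $N_{s\cat\eta(\delta)}$ in a small extension $D_1$ of $N_{t\cat0}$, extending $h$.

If $\eta(\delta)=0$, this shows $F(s,t,h)=1$, a contradiction. If $\eta(\delta)=1$, then $F(s,t,h)=1$, so $h$ also extends to an embedding of $N_{s\cat0}$ in a small $D_0\geq N_{t\cat0}$. By Lemma~\ref{tree}(i), $D_0$ and $D_1$ can be amalgamated over $\Nun^t$, whose union contains the range of $h$. This amalgamates $N_{s\cat0}$ and $N_{s\cat1}$ over $\Nun^s$. But $\delta\in E_\eta\cap T$, so this contradicts Lemma~\ref{tree}(ii).

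(ii) Let $A$ witness the failure of weak amalgamation. Then
\begin{itemize}
\item[$(*)$] every small extension of $A$ has two proper small extensions that cannot be amalgamated over $A$.
\end{itemize}
Build a binary tree of extensions of $A$, using $(*)$ at each node and bounds at limit levels. Its branches give $2^\lambda$ models of power $\lambda$, no two of which have embeddings into one model that agree on $A$. Since $\lambda^{|A|}\leq\lambda$, at most $\lambda$ of them embed in any given one. Hajnal's theorem \cite{Ha} says that if $\theta<\chi$ are infinite cardinals, every map $\chi\to[\chi]^{<\theta}$ has a free set of size $\chi$. If $\lambda^+<2^\lambda$, it gives many models.

Suppose $2^\lambda=\lambda^+$. Let $B\geq A$ and $D$ be small, and let $e$ embed $A$ in $D$. Say $B$ is \emph{blocked} at $(D,e)$ if $e$ does not extend to an embedding of $B$ in a small extension of $D$. This persists when $B$ and $D$ are enlarged. It can always be achieved by enlarging them: if $B$ is not blocked, amalgamate $B$ and $D$ along $e$, apply $(*)$ to the amalgam, and take copies of the two resulting models over $B$ and $D$ respectively.

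By recursion on $\xi<\lambda^+$, build $N^\xi$ as the union of a strictly increasing $\lambda$-sequence of extensions of $A$, with universes bounded in $\lambda$, so that:
\begin{itemize}
\item[(a)] for every $(D,e)$, some $B\leq N^\xi$ is blocked at $(D',e)$ for some small $D'\geq D$;
\item[(b)] for $\zeta<\xi$ and every embedding $e:A\to N^\xi$, some $B\leq N^\zeta$ is blocked at $(D,e)$ for some $D\leq N^\xi$;
\item[(c)] for $\zeta<\xi$ and every embedding $e:A\to N^\zeta$, some member of the sequence has no embedding in $N^\zeta$ extending $e$.
\end{itemize}
There are $\lambda$ requirements, counting the pairs in (a) up to isomorphism and listing in (b) all maps $A\to\lambda$. Schedule each $\lambda$ times. Each can be met by extending the current model. For (a) use the previous paragraph. For (b) use (a) for $N^\zeta$, once $e$ embeds $A$ in the current model. For (c) use $(*)$. By (b), $N^\zeta$ does not embed in $N^\xi$, and by (c), $N^\xi$ does not embed in $N^\zeta$.
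\end{proof}

We restate this in terms of Game 2 $(\lambda,\kappa)$ of \cite{BS}. At move $\beta<\kappa$, Player NAM chooses a small proper extension $L_\beta$ of all earlier moves, and Player AM answers with a small proper extension $P_\beta$ of $L_\beta$. Under our assumptions both can always move. AM wins if $\langle P_i:i<\beta\rangle$ is an amalgamation base for every limit $\beta\leq\kappa$.

\begin{cor}\label{game}
Let $\kappa<\lambda$ be regular. Suppose $\Phi$ holds on every stationary subset of $\{\delta<\lambda:\cf\delta\leq\kappa\}$, as it does when $\lambda=\mu^+=2^\mu$ and $\kappa<\cf\mu$. If AM has no winning strategy in Game 2 $(\lambda,\kappa)$, then $\K$ has many models.
\end{cor}

\begin{proof}
Suppose $\K$ does not have many models; we describe a winning strategy. Given $L_0$, AM fixes a generic $M\geq L_0$ and a resolution $\Mun$, and puts $S=S(\Mun)$. By Theorem~\ref{main} this is possible, and there is a club $E$ containing no point of $S^\circ$ of cofinality at most $\kappa$.

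At move $\beta$ he will have an embedding $e_\beta:L_\beta\to M$, with $e_0$ the identity. He chooses $\gamma_\beta$, continuing a sequence fast for $E$, so that $e_\beta(L_\beta)\leq M_{\gamma_\beta}$. He chooses a proper extension $B_\beta\leq M$ of $M_{\gamma_\beta}$ with $M_{\gamma_\beta}\am B_\beta$. He plays $P_\beta\geq L_\beta$ having an isomorphism $h_\beta\supseteq e_\beta$ onto $B_\beta$. Put $Q_\beta=h_\beta^{-1}(M_{\gamma_\beta})$ and $f_\beta=h_\beta\rs Q_\beta$. Then $L_\beta\leq Q_\beta\am P_\beta$, and Lemma~\ref{extend}(i) supplies $e_{\beta+1}\supseteq f_\beta$.

Let $\beta\leq\kappa$ be a limit and put $\delta=\sup_{i<\beta}\gamma_i$. The chain $\langle P_i:i<\beta\rangle$ is equivalent to $\langle Q_i:i<\beta\rangle$, which $\bigcup_{i<\beta}f_i$ carries to a chain equivalent to $\Mun\rs\delta$. By Lemma~\ref{layer}(i) and induction on $\beta$, we have $\delta\notin S$. So the chain is an amalgamation base. If $\beta<\kappa$, Lemma~\ref{extend}(ii) supplies $e_\beta\supseteq\bigcup_{i<\beta}f_i$.
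\end{proof}

For comparison, the ZFC case of \cite[Theorem 4.1]{BS} requires $\mu^\kappa=\mu$ and a winning strategy for NAM.

\section{Classes with few models have a unique homogeneous-universal model}\label{few}

Following \cite{BS}, let $\K^*$ be the class of chains which are amalgamation bases and whose initial segments of limit length are amalgamation bases. Write $\Aun\prec\Bun$ if the chains are equivalent or some member of $\Bun$ bounds $\Aun$. We say $\K^*$ has joint embedding if any two of its members embed in one model. This is the hypothesis used in \cite{BS}, and it follows from joint embedding for small models.

\begin{defn}\label{chu}
A model $M$ of power $\lambda$ is \emph{chain homogeneous-universal} if:
\begin{enumerate}
\item every member of $\K^*$ embeds in $M$;
\item for $\Aun\prec\Bun$ in $\K^*$, every embedding of $\Aun$ in $M$ extends to $\Bun$;
\item every small subset of $M$ lies in the union of a member of $\K^*$ consisting of submodels of $M$.
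\end{enumerate}
It is \emph{strongly} so if, in addition, every isomorphism between members of $\K^*$ consisting of submodels of $M$ extends to an automorphism.
\end{defn}

Clause (iii) is not listed in \cite[Definition 5.12]{BS}, but it is used in the proofs there, and uniqueness requires it. In their Example 5.15(iii), of directed matchings with at most one unmatched point, both models of power $\lambda$ satisfy (i) and (ii).

\begin{lemm}\label{compare}
Assume weak amalgamation, and joint embedding for $\K^*$. Suppose that for each resolution $\Mun$ of a generic model, stationarily many $\delta\notin S(\Mun)$ have cofinality $\omega$. Then $\K$ has joint embedding, and the chain homogeneous-universal models are exactly the generic ones.
\end{lemm}

\begin{proof}
Let $M$ be generic. If $\cf\delta=\omega$ and $\delta\notin S(\Mun)$, every cofinal $\omega$-subchain of $\Mun\rs\delta$ is in $\K^*$. This gives Definition~\ref{chu}(iii) for $M$. Since every small model extends to a generic one, it also shows that every small model is a submodel of the first member of a chain in $\K^*$. Joint embedding follows. Clauses (i) and (ii) for $M$ now follow by taking bounds and applying Lemma~\ref{extend}(iii) and (ii).

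Conversely, let $N$ be chain homogeneous-universal and let $A\leq N$ be small. Choose a chain $\Aun\in\K^*$ of submodels of $N$ whose union contains $A$, and a bound $B\leq N$ of $\Aun$. Any small $C\geq B$ is a submodel of the first member of some $\Cun\in\K^*$. Then $\Aun\prec\Cun$, so $\Cun$, and with it $C$, embeds in $N$ over $\Aun$. Thus $B$ absorbs over $A$.
\end{proof}

\begin{thm}\label{dichotomy}
Suppose $\Phi$ holds on every stationary subset of $\lambda$, and $\K$ does not have many models.
\begin{enumerate}
\item Every small model extends to a generic model, and every generic model is smooth.
\item If $\K^*$ has joint embedding, there is a unique chain homogeneous-universal model of power $\lambda$, and it is strongly chain homogeneous-universal.
\item If $\K$ has amalgamation and joint embedding, there is a unique homogeneous-universal model of power $\lambda$.
\end{enumerate}
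\end{thm}

\begin{proof}
By Theorem~\ref{main}(ii), weak amalgamation holds, so Lemma~\ref{tree} gives the generic models. For a resolution $\Mun$ of one of them, $\Phi(S(\Mun)^\circ)$ fails by Theorem~\ref{main}(i). So $S(\Mun)^\circ$ is nonstationary, and by Lemma~\ref{layer}(ii) so is $S(\Mun)$. This proves (i).

In (ii), Lemma~\ref{compare} applies. Any two generic models are isomorphic by Lemmas~\ref{good}(iv) and~\ref{transfer}(i). An isomorphism between members of $\K^*$ inside the generic model is good by Lemma~\ref{good}(iii), so it extends to an automorphism by Lemma~\ref{transfer}(i). In (iii), the homogeneous-universal models are the generic ones.
\end{proof}

At successor cardinals much of this needs only cardinal arithmetic.

\begin{thm}\label{zfc}
Let $\lambda=\mu^+=2^\mu$, and suppose $\K$ does not have many models.
\begin{enumerate}
\item If $\Mun$ resolves a generic model, then all points of $S(\Mun)^\circ$ in some club have cofinality $\cf\mu$.
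\item If every chain of length $\cf\mu$ is an amalgamation base, all conclusions of Theorem~\ref{dichotomy} hold.
\item Suppose $\mu=\aleph_0$ or $\cf\mu>\aleph_0$. If $\Mun$ resolves a generic model, stationarily many $\delta\notin S(\Mun)$ have cofinality $\omega$. Hence, if $\K^*$ has joint embedding, a chain homogeneous-universal model exists.
\end{enumerate}
\end{thm}

\begin{proof}
Put $S=S(\Mun)$. By Theorem~\ref{main}, weak amalgamation holds and $\Phi(S^\circ)$ fails. Fact~\ref{facts}(ii) gives (i).

Under the hypothesis of (ii), $S$ has no point of cofinality $\cf\mu$. So $S^\circ$ is nonstationary, and the proof of Theorem~\ref{dichotomy} applies.

For (iii), there is a club of $\delta$ such that every finite subset of $\delta$ is $b_\xi$ for some $\xi<\delta$. If such a $\delta\in S$ has cofinality $\omega$, a cofinal $\omega$-sequence of successor ordinals shows $\delta\in S^\circ$. By Facts~\ref{facts}, $\Phi$ holds on the ordinals of cofinality $\omega$. So stationarily many of them lie outside $S$. Now apply Lemma~\ref{compare}.
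\end{proof}

Part (ii) applies, for instance, when $\K$ has amalgamation and the union of each chain of length $\cf\mu$ is a submodel of all its bounds. Chains of other lengths need only be bounded.

\section{Without the weak diamond there are counterexamples}\label{counter}

Coding an inverse system of groups by a model with affine copies of the groups is a familiar device; compare \cite{Sh129,SVa}. Lemma~\ref{linear} provides a suitable system from the bare failure of $\Phi$.

\begin{thm}\label{converse}
Let $S\subseteq\lambda$ consist of limit ordinals, and suppose $\Phi(S)$ fails. There is a class in a finite vocabulary which satisfies Assumptions~\ref{assume}, has amalgamation and joint embedding, and has exactly one model of power $\lambda$. That model is homogeneous-universal and has a resolution $\Bun$ with $S(\Bun)=S$.
\end{thm}

\begin{proof}
Take $W$ and the $L_\delta$ from Lemma~\ref{linear}. For $\alpha<\lambda$ let
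\[
G_\alpha=\{u\in W^\alpha:L_\delta(u\rs\delta)=0\text{ for all }\delta\in S\text{ with }\delta\leq\alpha\},
\]
with zero element $0_\alpha$. Put $Z_\lambda=\bigcup_\alpha G_\alpha$, a set of size $\lambda$. Write it as an increasing union of small sets $Z_\gamma\subseteq\bigcup_{\alpha\leq\gamma}G_\alpha$, for $\gamma<\lambda$, such that $Z_\gamma$ is closed under restriction and $Z_\gamma\cap G_\alpha$ is a subgroup for each $\alpha\leq\gamma$. Well-order $Z_\lambda$ so that each $Z_\gamma$ is an initial segment.

\emph{The class.} For $\gamma\leq\lambda$, the universe of $B_\gamma$ consists of $Z_\gamma$ and a disjoint copy $\{\hat x:x\in Z_\gamma\}$. There are a predicate $P$ for $Z_\gamma$, the well-ordering of $P$, and a ternary relation given by
\[
R(\hat x,u,\hat v)\iff \dom u=\dom v\leq\dom x\ \text{ and }\ v=(x\rs\dom u)+u .
\]
Let $\K$ consist of the structures isomorphic to some $B_\gamma$; call $\gamma$ the \emph{height}. Put $A\leq B$ if $A$ is a substructure of $B$ and $P^A$ is an initial segment of $P^B$. Assumptions~\ref{assume}(i)--(iii) and joint embedding are immediate.

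\emph{Embeddings.} \emph{Translation by} $t$ is the map that fixes $P$ pointwise and sends $\hat x$ to the copy of $x+(t\rs\dom x)$. For $\gamma<\lambda$ and $\gamma\leq\gamma'\leq\lambda$, the embeddings $B_\gamma\to B_{\gamma'}$ are exactly the translations by elements $t\in Z_{\gamma'}\cap G_\gamma$. Such translations clearly are embeddings. Conversely, an embedding fixes $P$ pointwise and sends $\hat0_\gamma$ to some $\hat t$. From $R(\hat0_\gamma,0_\gamma,\hat0_\gamma)$ we get $\dom t=\gamma$, and $R(\hat0_\gamma,x,\hat x)$ determines the image of $\hat x$.

Hence the automorphisms of $B_\lambda$ are the translations by those $y\in W^\lambda$ with $y\rs\alpha\in G_\alpha$ for all $\alpha$. By Lemma~\ref{linear}(i), any $t\in G_\gamma$ extended by zeros is such a $y$. So any two embeddings of a small model in $B_\lambda$ differ by an automorphism. It follows that $\K$ has amalgamation and $B_\lambda$ is homogeneous-universal.

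\emph{Chains.} Let $\langle A_i:i<\alpha\rangle$, with $\alpha\leq\lambda$, be an increasing sequence of small models, with isomorphisms $\varphi_i:B_{\gamma_i}\to A_i$. We embed it in $B_\lambda$. For $i\leq j$, the map $\varphi_j^{-1}\varphi_i$ is translation by some $t_{ij}\in G_{\gamma_i}$, and
\[
t_{ik}=t_{ij}+t_{jk}\rs\gamma_i\qquad(i\leq j\leq k).
\]
For $\xi<\sup_i\gamma_i$ let $i(\xi)$ be least with $\xi<\gamma_{i(\xi)}$. Define $s_j\in W^{\gamma_j}$ by $s_j(\xi)=t_{i(\xi)j}(\xi)$. Then $s_j=t_{jk}+s_k\rs\gamma_j$ for $j\leq k$. So for $\delta\in S$, the value $L_\delta(s_j\rs\delta)$ is the same for all $j$ with $\gamma_j\geq\delta$. Call it $g(\delta)$, and put $g(\delta)=0$ if there is no such $j$.

Take $y$ for $g$ from Lemma~\ref{linear}(ii), and put $r_j=s_j+y\rs\gamma_j$. Then $r_j\in G_{\gamma_j}$ and $r_j=t_{jk}+r_k\rs\gamma_j$. Let $e_j:A_j\to B_\lambda$ be $\varphi_j^{-1}$ followed by translation by $r_j$. These embeddings cohere, so their union $e$ embeds the sequence in $B_\lambda$. For $\alpha<\lambda$ this proves Assumption~\ref{assume}(v).

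Suppose $\alpha=\lambda$. If the heights are bounded, the sequence is eventually constant. Otherwise $e$ is onto. Indeed, for fixed $\beta$ and large $j$, the ranges of the $e_j$ meet the copy of $G_\beta$ in an increasing sequence of cosets of the subgroups $Z_{\gamma_j}\cap G_\beta$, and these subgroups exhaust $G_\beta$. This proves Assumption~\ref{assume}(iv). The class is categorical in $\lambda$ by definition.

\emph{Amalgamation bases.} Consider a chain whose heights have a supremum $\delta$ that is not attained. We show it is an amalgamation base if and only if $\delta\notin S$. Embeddings of small models in $B_\lambda$ exist and are unique up to automorphism. So the chain is an amalgamation base exactly when any two of its embeddings in $B_\lambda$ differ by an automorphism. These embeddings are obtained from any one of them by translating by those $t\in W^\delta$ with $t\rs\gamma\in G_\gamma$ for all $\gamma<\delta$. Such a translation is induced by an automorphism exactly when $t\in G_\delta$.

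If $\delta\notin S$, every such $t$ is in $G_\delta$. If $\delta\in S$, choose $y$ with $L_\varepsilon(y\rs\varepsilon)=1$ just for $\varepsilon=\delta$; then $t=y\rs\delta$ is not. In particular $S(\langle B_\gamma:\gamma<\lambda\rangle)=S$.
\end{proof}

\begin{cor}\label{equiv}
For uncountable $\lambda=\lambda^{<\lambda}$ the following are equivalent.
\begin{enumerate}
\item $\Phi$ holds on every stationary subset of $\lambda$.
\item Every class satisfying Assumptions~\ref{assume} either has many models, or has generic models, all of which are smooth.
\item Whenever such a class has amalgamation and joint embedding and is categorical in $\lambda$, its model of power $\lambda$ is smooth.
\end{enumerate}
Moreover, the first layers $S(\Mun)^\circ$ of generic models in classes without many models are exactly the sets $T=T^\circ$ on which $\Phi$ fails.
\end{cor}

\begin{proof}
Theorem~\ref{dichotomy} shows that (i) implies (ii). Clearly (ii) implies (iii), and Theorem~\ref{converse} shows that (iii) implies (i). The last sentence follows from Theorems~\ref{main} and~\ref{converse}, since $(S^\circ)^\circ=S^\circ$.
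\end{proof}

\begin{rmk}\label{sharp}
Shelah showed that GCH is consistent with the uniformization property for a ladder system on $S=\{\delta<\omega_2:\cf\delta=\omega_1\}$ \cite{KS}. Then $\Phi(S)$ fails \cite[\S2]{Ri}. The class that Theorem~\ref{converse} attaches to $S$ is categorical in $\aleph_2$, yet NAM wins every play of Game 2 $(\aleph_2,\omega_1)$. So GCH cannot replace the set theoretic hypothesis of \cite[Theorem 4.1]{BS}, and $\kappa<\cf\mu$ cannot be relaxed to $\kappa\leq\cf\mu$ in Corollary~\ref{game}.
\end{rmk}

Uniqueness itself can also fail. We use Shelah's theorem \cite{Sh125} that GCH is consistent with the existence of an abelian group $G$ of power $\aleph_1$ with $\Ext(G,\Z)\cong\mathbb{Q}$. He observed in \cite{Sh129} that this gives a model with countably many $L_{\infty,\omega_1}$-equivalent companions; see also \cite{SVa}. We check that a class of the present kind results.

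\begin{thm}\label{ext}
If ZFC is consistent, so is ZFC $+$ GCH together with the following statement, for $\lambda=\aleph_1$. Some class satisfying Assumptions~\ref{assume} has amalgamation, joint embedding, and exactly $\aleph_0$ models of power $\aleph_1$, all of them homogeneous-universal and chain homogeneous-universal.
\end{thm}

\begin{proof}
Assume GCH and let $G=G_{\omega_1}$ be as above. Write $G$ as the union of a continuous, strictly increasing chain of countable subgroups $G_\alpha$. Well-order $G$ so that each $G_\alpha$ is an initial segment.

For every subgroup $A$ of $G$, the group $\Ext(A,\Z)$ is a quotient of $\mathbb{Q}$. So $G$ has no nontrivial finite subgroup. For countable torsion-free $A$, the group $\Ext(A,\Z)$ is zero or has size $2^{\aleph_0}$ \cite[XII.4]{EM}. Hence $\Ext(G_\alpha,\Z)=0$ for all $\alpha<\omega_1$.

A model of \emph{height} $\alpha\leq\omega_1$ is a copy of a two-sorted structure $(G_\alpha,<;H,+,z,\pi)$, where $\pi:H\to G_\alpha$ is an epimorphism of abelian groups whose kernel is infinite cyclic with generator $z$. Put $A\leq B$ if $A$ is a substructure of $B$ and the first sort of $A$ is an initial segment of that of $B$. A model has exactly one submodel of each height up to its own. The first sort is rigid, so the isomorphism types of height $\alpha$ correspond to the elements of $\Ext(G_\alpha,\Z)$. There is thus one type of each countable height, and there are $\aleph_0$ types of height $\omega_1$. The union of a countable chain is again a model.

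For unbounded $U\subseteq\omega_1$, let $\K^U$ consist of the models with height in $U\cup\{\omega_1\}$. By the preceding paragraph, each $\K^U$ satisfies Assumptions~\ref{assume}, has joint embedding, and has $\aleph_0$ models of power $\aleph_1$.

By Theorem~\ref{main}, $\K^{\omega_1}$ has a generic model $M$. Resolve it by heights. By Theorem~\ref{zfc}(iii), the set $U$ of limit ordinals outside $S(\Mun)$ is unbounded. For $\delta\in U$, the model $M_\delta$ is the union of $\Mun\rs\delta$ and has the same bounds, so it is an amalgamation base. It is the only model of height $\delta$ up to isomorphism. Hence $\K^U$ has amalgamation.

Let $N\in\K^U$ have power $\aleph_1$. It embeds every countable model of $\K^U$. Suppose $A\leq N$ and $A\leq C$ in $\K^U$, where $C$ has countable height $\gamma$. Amalgamate $C$ over $A$ with the submodel $N_\gamma$ of height $\gamma$. The two images coincide, so $C\cong N_\gamma$ over $A$. Thus $N$ is homogeneous-universal. It is chain homogeneous-universal by Lemma~\ref{compare} and Theorem~\ref{zfc}(iii).
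\end{proof}

\section{Conclusions and Questions}\label{concl}

For classes with bounded chains and $\lambda=\lambda^{<\lambda}$, the ways in which smoothness can first fail in a class with few models are described exactly by the weak diamond ideal. Square plays no part.

Theorem 4.1 of \cite{BS} also allows boundedness to be replaced by a winning strategy for the player who chooses the bounds. Our results do not cover that case, and there the weak diamond is not enough. Let $\lambda$ be weakly compact in $L$, and let $\K$ be the free abelian groups of power at most $\lambda$, ordered by being a direct summand. By weak compactness, Assumptions~\ref{assume}(i)--(iv) hold, and the class is categorical in $\lambda$. Taking unions at limit stages is a strategy for bounding chains. But a strictly increasing $\omega$-chain has two incompatible bounds: its union $V$, and a free group $D$ with $D/V\cong\Z[1/2]$ in which each member is a summand. So NAM wins Game 2 $(\lambda,\omega)$.

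Our equivalence concerns smoothness. For the weaker conclusion of uniqueness alone, we have shown that the weak diamond suffices and that GCH does not. We have not proved a converse.

\begin{quest}
Is it consistent that $\Phi$ fails on a stationary subset of $\lambda=\lambda^{<\lambda}$, while every class with joint embedding and few models has a unique generic model? Can uniqueness fail for $\lambda=\lambda^{<\lambda}>\aleph_1$?
\end{quest}

\begin{quest}
If $\K$ does not have many models and $\Mun$ resolves a generic model, must $\Phi$ fail on all of $S(\Mun)$, and not only on its first layer?
\end{quest}

\section{Appendix: Two Combinatorial Lemmas}\label{appendix}

\begin{proof}[Proof of Lemma~\ref{split}]
The sets on which $\Phi$ fails form a normal ideal $I$ containing the nonstationary sets \cite{DS}. We recall the reason. Suppose $F_j$ witnesses $X_j\in I$ for $j<\lambda$. Let $x$ code $\langle x_j:j<\lambda\rangle$, and put $F(x\rs\delta)=F_j(x_j\rs\delta)$ for the least $j<\delta$ with $\delta\in X_j$. Given $g$, choose each $x_j$ so that $F_j(x_j\rs\delta)\neq g(\delta)$ on $X_j$ intersected with a club. The diagonal intersection of these clubs shows that $F$ witnesses that the diagonal union of the $X_j$ is in $I$.

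We now run Solovay's argument \cite{So} for $I$. Put $T=S^\circ$, so $T\notin I$. For $\delta\in T$ fix a club $c_\delta\subseteq\delta$ disjoint from $T$, and let $c_\delta(\xi)$ be its $\xi$-th element. Put
\[
T_{\xi,\beta}=\{\delta\in T:\xi<\otp c_\delta\text{ and }c_\delta(\xi)\geq\beta\}.
\]
We claim that for some $\xi$, no $T_{\xi,\beta}$ is in $I$. Otherwise choose $\beta(\xi)$ with $T_{\xi,\beta(\xi)}\in I$ for each $\xi$. By normality there are $\gamma<\delta$ in $T$, both closed under $\xi\mapsto\beta(\xi)$, such that $\delta\notin T_{\xi,\beta(\xi)}$ for all $\xi<\delta$. Then $c_\delta(\xi)<\gamma$ whenever $\xi<\gamma$ and $\xi<\otp c_\delta$. Since $c_\delta$ is unbounded in $\delta$, it follows that $\otp c_\delta>\gamma$. Since it is closed, $c_\delta(\gamma)=\gamma$. This contradicts $c_\delta\cap T=\emptyset$.

Fix such a $\xi$. The map $\delta\mapsto c_\delta(\xi)$ is regressive. By normality, for each $\beta$ it takes some value $\geq\beta$ on a set outside $I$. So $\lambda$ of its fibres are outside $I$.
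\end{proof}

\begin{proof}[Proof of Lemma~\ref{linear}]
Take a witness to the failure of $\Phi(S)$ and interchange its values. We get $F$ such that for every $g\in2^\lambda$ there are $x\in2^\lambda$ and a club $C$ with $F(x\rs\delta)=g(\delta)$ for all $\delta\in S\cap C$.

Let $W$ have as a basis the triples $(p,q,d)$ with $p,q\in2^{\gamma+1}$ and $d\subseteq\gamma+1$ for some $\gamma<\lambda$. Call $\gamma$ the \emph{height} of the triple. Since $2^{<\lambda}=\lambda$, we have $|W|=\lambda$. For arbitrary $x,g\in2^\lambda$ and a club $C$, define $y=y_{x,g,C}\in W^\lambda$ by
\[
y(\alpha)=\bigl(x\rs(\alpha'+1),\ g\rs(\alpha'+1),\ C\cap(\alpha'+1)\bigr),\qquad \alpha'=\min\bigl(C\setminus(\alpha+1)\bigr).
\]
Fix $\delta\in S$. The sequences $y_{x,g,C}\rs\delta$ are of two kinds, and we assign a value to each.
\begin{itemize}
\item If $\delta$ is not a limit point of $C$, the sequence is eventually constant. Its eventual term has height at least $\delta$, and so determines $g(\delta)$. Assign the value $g(\delta)$.
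\item If $\delta$ is a limit point of $C$, all terms have height less than $\delta$. Any cofinal set of terms determines $x\rs\delta$, $g\rs\delta$ and $C\cap\delta$, and hence the whole sequence. Assign the value $F(x\rs\delta)$.
\end{itemize}
So if two of these sequences agree at cofinally many coordinates, they are of the same kind, are eventually equal, and are assigned the same value.

Consequently, finitely many of them, no two eventually equal, have pairwise distinct basis vectors as their terms at all sufficiently large coordinates. Their distinct classes modulo the sequences of bounded support are therefore linearly independent. Extend the assignment to a linear functional on this quotient of $W^\delta$, and let $L_\delta$ be the induced functional on $W^\delta$. Then (i) holds.

For (ii), extend $g$ to $\lambda$, choose $x$ and $C$ for $g$ as in the first paragraph, and let $y=y_{x,g,C}$. If $\delta\in S$ is a limit point of $C$, then $L_\delta(y\rs\delta)=F(x\rs\delta)=g(\delta)$. For every other $\delta\in S$, $L_\delta(y\rs\delta)=g(\delta)$ by the first clause.
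\end{proof}

\end{document}
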